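\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}

\newenvironment{txteq}
  {\begin{equation}\begin{minipage}[c]{0.88\textwidth}\em}
  {\end{minipage}\end{equation}\ignorespacesafterend}

\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}

\title{\textbf{Connected sets in graphs with ends are\\
path-connected, up to one obstruction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  We prove that all connected subsets of the Freudenthal compactification of a
  locally finite graph are path-connected if and only if the graph contains no
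  faithful subdivision of one particular series-parallel graph. We also describe
  these graphs in terms of their ends, and we prove a corresponding theorem for
  arbitrary metric continua.
\end{abstract}

\section{Introduction}

In the topological approach to a locally finite graph $G$, the role of paths is
played by the arcs in the space $|G|$ formed by $G$ and its ends;
see~\cite{DieSurvey}. Diestel and K\"uhn~\cite{DieKue} proved that closed
connected subsets of $|G|$ are path-connected, and Diestel~\cite{DieCycle} asked
whether this holds for all connected subsets. Georgakopoulos~\cite{Geo}
constructed a counterexample, and showed that any counterexample needs
uncountably many ends. The same question for continua goes back to Knaster and
Kuratowski~\cite{KnaKur} and Whyburn~\cite{Why33}, and Espinoza, Gartside and
Pitz~\cite{EGP} derived another counterexample from this classical theory.
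Tymchatyn proved that a continuum whose connected subsets are all path-connected
is a regular curve~\cite{Tym75}, and he characterized these continua with the
help of Whyburn's theory of local cutpoints~\cite{Tym76}.

These results leave open which structure in a graph is responsible for a negative
answer to Diestel's question, and what the graphs with a positive answer look
like. We settle both points. There is exactly one obstruction, a series-parallel
graph of maximum degree~$3$, and it is absent precisely when the ends of $G$ can
be covered by countably many sets of two simple kinds. It follows, for instance,
that the answer is positive for plane graphs whose ends lie on face boundaries,
and negative for the cube of every graph with uncountably many ends. Our method
also characterizes the continua studied by Tymchatyn by one excluded curve.

\section{Terminology, background, and main results}
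\label{sec:results}

Our graph-theoretic terminology is that of~\cite{DieGT}. Throughout, $G$ is a
connected locally finite graph, viewed as a $1$-complex, $\Omega(G)$ is its set
of ends, and $|G|=G\cup\Omega(G)$ is its Freudenthal compactification. The space
$|G|$ is compact, metrizable and locally connected. Its subspace $\Omega(G)$ is
closed and totally disconnected. Hence $A\cap G$ is dense in every arc
$A\subset|G|$, and an end in the interior of $A$ is approached from both sides by
vertices on $A$. A connected subgraph $H\subset G$ is \emph{faithful} if rays that
are inequivalent in $H$ are also inequivalent in~$G$. The closure of $H$ in $|G|$
is then a copy of $|H|$.

The obstruction is the following graph $\Lambda$. For every finite word $s$ over
$\{1,2,3,4\}$, including the empty word $\emptyset$, it has four vertices
$a_s,b_s,c_s,d_s$. Its edges are the \emph{chords} $a_sb_s$, together with
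\[
  a_sc_s,\ \ b_sd_s,\qquad
  c_sa_{s1},\ \ b_{s1}a_{s2},\ \ b_{s2}d_s,\qquad
  c_sa_{s3},\ \ b_{s3}a_{s4},\ \ b_{s4}d_s .
\]
Let $\Lambda_s$ be the subgraph induced by the vertices whose index begins
with~$s$. Thus $c_s$ and $d_s$ are joined by two parallel branches, each of which
passes through two copies of $\Lambda$. The ends of $\Lambda$ correspond to the
infinite words. The sets $\cl{\Lambda_t}$, where $t$ runs through the prefixes of
such a word, form a neighbourhood basis of its end.

Our main result is
\begin{theorem}
  \label{thm:subdivision}
  Every connected subset of $|G|$ is path-connected if and only if no faithful
  subgraph of $G$ is a subdivision of $\Lambda$.
\end{theorem}

To describe the graphs without such a subgraph we need one more notion. A
\emph{circle} is a homeomorphic image of $S^1$. A \emph{theta} is a union of three
arcs, its \emph{branches}, that have the same endpoints and are otherwise
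disjoint.

\begin{definition}
  A set $\Psi\subset\Omega(G)$ is \emph{simple} if it lies in an open set
  $U\subset|G|$ for which at least one of the following holds:
  \begin{itemize}
    \item no circle in $U$ contains three ends from $\Psi$;
    \item no theta in $U$ has an end from $\Psi$ in the interior of each branch.
  \end{itemize}
\end{definition}

\begin{theorem}
  \label{thm:structure}
  Every connected subset of $|G|$ is path-connected if and only if $\Omega(G)$ is
  a union of countably many simple sets.
\end{theorem}

These theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:structure}.
Section~\ref{sec:continua} deals with arbitrary continua.

A \emph{continuum} is a non-empty compact connected metric space. It is
\emph{regular} if each of its points has arbitrarily small neighbourhoods with
finite boundary; $|G|$ is an example. The \emph{interior} of an arc is the arc
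without its endpoints, and $pAq$ is the subarc of $A$ between $p$ and~$q$. A
\emph{$K$--$K'$ arc} has one endpoint in $K$, the other in $K'$, and no further
point in $K\cup K'$. A family of sets is \emph{null} if, for every $\eps>0$, only
finitely many of its members have diameter greater than $\eps$.

We use two classical theorems. By the theorem of Mazurkiewicz, Moore and Menger,
connected open subsets of a locally connected, completely metrizable space are
arc-connected~\cite[\S50]{Kur}. By the cyclic connectedness theorem, two points
of a locally connected continuum that are not separated by any third point lie on
a circle in that continuum~\cite[Ch.~IV]{Why42}.

The following properties of regular continua are well known. We include their
short proofs.

\begin{lemma}
  \label{lem:regular}
  Let $M$ be a regular continuum and $Y\subset M$.
  \begin{enumerate}
    \item[\rm(i)] The path-components of $Y$ are closed in $Y$.
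    \item[\rm(ii)] If $Y$ is connected, then it is locally connected.
    \item[\rm(iii)] Every family of arcs in $M$ with disjoint interiors is null.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Let $y\in Y$ lie in the closure of the path-component $P$ of a point
  $p\ne y$. Choose closed neighbourhoods $N_1,N_2,\dots$ of $y$ in $M\sm\{p\}$
  with finite boundaries and diameters tending to zero, each contained in the
  topological interior of its predecessor. Given $n$, take a path in $P$ from $p$
  into $N_{n+1}$, and for $k\le n$ let $z_k$ be its last point in $\partial N_k$.
  For $k<n$, the points $z_k$ and $z_{k+1}$ are joined by a path in $P\cap N_k$.
  K\H{o}nig's infinity lemma yields an infinite sequence with this property, and
  its paths combine to a path in $P\cup\{y\}$ that ends in~$y$.

  (ii) Let $N$ be a closed neighbourhood of $y\in Y$ with finite boundary and
  $Y\not\subset N$. As $Y$ is connected, every non-empty open and closed subset of
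  $Y\cap N$ meets $\partial N$. So $Y\cap N$ has only finitely many components, and
  the one containing $y$ is a neighbourhood of $y$ in~$Y$.

  (iii) Cover $M$ by finitely many open sets of diameter less than $\eps$ with
  finite boundaries. The interior of any arc of diameter greater than $\eps$ meets
  one of these boundaries.
\end{proof}

A connected set may contain few arcs. We shall therefore pass to a slightly larger
set, using a standard way of extending a locally connected set to a $G_\delta$.

\begin{lemma}
  \label{lem:hull}
  Let $Y$ be a connected subset of a regular continuum $M$, and let $E\supset Y$ be
  a $G_\delta$ set in~$M$. Then there is a locally connected $G_\delta$ set $Z$ with
  $Y\subset Z\subset E\cap\cl{Y}$ such that
  \begin{enumerate}
    \item[\rm(i)] if $W$ is connected and open in $Z$, then $W$ is arc-connected
      and $W\cap Y$ is connected;
    \item[\rm(ii)] $A\cap Y$ is dense in $A$ for every arc $A\subset Z$.
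  \end{enumerate}
\end{lemma}
\begin{proof}
  Call an open set $O\subset M$ \emph{good} if $O\cap Y$ is non-empty and
  connected, and let $O_n$ be the union of all good sets of diameter less
  than~$1/n$. Let $Q$ be the union of the boundaries in some countable basis of $M$
  whose members have finite boundaries. Put
  \[
    Z:=\Big(E\cap\bigcap_n O_n\Big)\sm(Q\sm Y).
  \]
  This is a $G_\delta$ set, and hence completely metrizable. It lies in $\cl Y$, and
  it contains $Y$ by Lemma~\ref{lem:regular}(ii). If $O$ is good, then $O\cap Z$
  lies between $O\cap Y$ and its closure, and so is connected. Thus $Z$ is locally
  connected, and every $W$ as in~(i) is arc-connected.

  Suppose that $W\cap Y$ is the disjoint union of two non-empty relatively open
  sets. As $W\cap Y$ is dense in the connected set $W$, some $z\in W$ lies in the
  closure of both. Both then meet a good set $O\ni z$ with $O\cap Z\subset W$,
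  contrary to the connectedness of $O\cap Y$. Finally, (ii) holds because every
  subarc of $A$ meets $Q$.
\end{proof}

We call such a set $Z$ a \emph{hull} of $Y$. Our last preliminary lemma will turn
arcs in $|G|$ into finite subgraphs.

\begin{lemma}
  \label{lem:tree}
  Let $O\subset|G|$ be open and connected, and let $F$ be a non-empty finite set of
  vertices in $\cl O$. Then $G$ contains a finite tree $T$ with
  $F\subset T\subset O\cup F$ in which the vertices of $F\sm O$ have degree at
  most~$1$.
\end{lemma}
\begin{proof}
  Every point of $O$ has a neighbourhood in $O$ whose intersection with $G$ is
  non-empty and path-connected. Hence $O\cap G$ is path-connected. It follows that
  for each $v\in F\sm O$ the set $O$ contains the interior of an initial segment of
  some edge at~$v$. Attach $v$ to $O\cap G$ by this one segment, and let $T$ be a
  minimal tree containing $F$ in the resulting space. Since its leaves are
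  vertices, $T$ is a subgraph of~$G$.
\end{proof}

\section{Proof of the subdivision theorem}
\label{sec:proof}

We first show that $\Lambda$ is an obstruction. The idea of using a Bernstein set
for this purpose is due to Knaster and Kuratowski~\cite{KnaKur}.

\begin{lemma}
  \label{lem:Lambda}
  The space $|\Lambda|$ has a connected subset that is not path-connected.
\end{lemma}
\begin{proof}
  Let $\Lambda^-$ be obtained from $\Lambda$ by deleting all chords, and put
  $L:=\Lambda^-\cup\Omega(\Lambda)\subset|\Lambda|$. Let $\Phi$ be a Bernstein set in
  $\Omega(\Lambda)$, that is, a set such that every Cantor set in $\Omega(\Lambda)$
  meets both $\Phi$ and its complement. We claim that $X:=\Lambda^-\cup\Phi$ is as
  required.

  Let $X$ be partitioned into two relatively open sets. Call a word $s$
  \emph{split} if $a_s$ and $b_s$ lie in different parts. Every edge of $\Lambda^-$
  lies in one part. So if $s$ is split, then so is one of $s1,s2$, and so is one of
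  $s3,s4$. The ends with infinitely many split prefixes then contain a Cantor set,
  and hence an end from~$\Phi$. But such an end lies in the closure of both parts.
  Therefore no word is split. Since $\Lambda$ is connected, one part contains all
  the vertices, and thus all of~$X$. So $X$ is connected.

  Let $I_\emptyset:=[0,1]$, let $I_{s1}=I_{s3}$ be the closed left half of $I_s$,
  and let $I_{s2}=I_{s4}$ be its closed right half. Define a \emph{height} function
  $h\colon L\to[0,1]$ as follows. Map $a_s$ and $c_s$ to $\min I_s$, and $b_s$ and
  $d_s$ to $\max I_s$. Adjacent vertices of $\Lambda^-$ have equal height, so we may
  let $h$ be constant on edges. Map each end to the point common to the intervals
  of its prefixes. As $h(L\cap\cl{\Lambda_s})\subset I_s$, the function $h$ is
  continuous. We show that
  \begin{txteq}
    \label{eq:height}
    every continuum in $L$ that contains $a_\emptyset$ and $b_\emptyset$ contains
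    an end outside $\Phi$ whose height is not a dyadic rational.
  \end{txteq}
  Indeed, $h$ maps such a continuum onto $[0,1]$. Its points of non-dyadic height
  therefore form an uncountable $G_\delta$ subset of $\Omega(\Lambda)$, and this
  contains a Cantor set. By~\eqref{eq:height}, there is no path from $a_\emptyset$
  to $b_\emptyset$ in~$X$.
\end{proof}

For the converse we have to find $\Lambda$ when we are given nothing but a
connected set $Y$ and two points of $Y$ that are not joined by a path in~$Y$. Our
plan is to show that this situation reproduces itself on a smaller scale: twice in
series, and also twice in parallel.

Let $x,y$ be distinct points of a set $Z$, and let $A_1,A_2$ be disjoint arcs. We
say that $A_1$ and $A_2$ lie \emph{in series} between $x$ and $y$ in $Z$ if some
$x$--$y$ arc $R\subset Z$ contains both in its interior. They lie \emph{in
parallel} between $x$ and $y$ in $Z$ if $Z$ contains disjoint continua $K\ni x$ and
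$K'\ni y$ and disjoint $K$--$K'$ arcs $B_1,B_2$ such that $A_i$ lies in the interior
of~$B_i$. Both properties are preserved when the $A_i$ are replaced by subarcs.

Deleting $A_1\cup A_2$ from $R$ leaves three components, and deleting it from
$K\cup K'\cup B_1\cup B_2$ leaves two. The closures of these components are disjoint
continua, which we call the \emph{connectors}. We write $x_i$ for the first and
$y_i$ for the last point of $A_i$, where $R$ is traversed from $x$ and $B_i$
from~$K$. In the series case we assume that $A_1$ precedes $A_2$.

Given a hull $Z$ of $Y$, let us call an arc in $Z$ \emph{mixed} if its endpoints lie
in different path-components of~$Y$. The main step in our proof is

\begin{lemma}
  \label{lem:main}
  Let $Y$ be a connected subset of a regular continuum, let $Z$ be a hull of $Y$,
  and let $x,y$ lie in different path-components of~$Y$. Then there are two mixed
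  arcs that lie in series between $x$ and $y$ in $Z$, and two that lie in parallel
  between $x$ and $y$ in~$Z$. Their diameters can be made arbitrarily small.
\end{lemma}
\begin{proof}
  Note first that
  \begin{txteq}
    \label{eq:small}
    the interior of a mixed arc contains arbitrarily small mixed arcs.
  \end{txteq}
  Indeed, the points of $Y$ in the interior of a mixed arc are dense in it, so by
  Lemma~\ref{lem:regular}(i) they do not all lie in one path-component. Cut the
  subarc between two from different path-components into small pieces, at points
  of~$Y$. One of these pieces is mixed.

  Every set between $Y$ and $\cl Y$ is connected, so Lemma~\ref{lem:hull}(i) shows
  that
  \begin{txteq}
    \label{eq:avoid}
    every closed set disjoint from $Y$ is avoided by some $x$--$y$ arc in~$Z$.
  \end{txteq}

  Let $P_x$ and $P_y$ be the path-components of $Y$ containing $x$ and~$y$. By
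  Lemma~\ref{lem:regular}(i) and~\eqref{eq:avoid}, some $x$--$y$ arc $R\subset Z$
  avoids $\cl{P_x}\cap\cl{P_y}$. Being connected, $R$ is not contained in
  $\cl{P_x}\cup\cl{P_y}$. By Lemma~\ref{lem:hull}(ii) it therefore contains a point
  $w\in Y\sm(P_x\cup P_y)$. Applying~\eqref{eq:small} to $xRw$ and $wRy$, we obtain
  two mixed arcs in series.

  To find two in parallel, let $F$ be the intersection of all $x$--$y$ arcs in~$Z$.
  This is a closed subset of $R$ containing $x$ and $y$, and $F\subset Y$
  by~\eqref{eq:avoid}. Call a pair $(p,q)$ of points of $F$ a \emph{gap} if $p$
  precedes $q$ on $R$ and no point of $F$ lies between them. By the definition
  of~$F$,
  \begin{txteq}
    \label{eq:cut}
    if $f\in F$, then every path in $Z$ from a point of $R$ before $f$ to a point
    of $R$ after $f$ passes through~$f$.
  \end{txteq}
  Let $(p,q)$ be a gap and $B$ a $p$--$q$ arc in~$Z$. Then~\eqref{eq:cut} implies
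  $B\cap R\subset pRq$. If $B'$ is such an arc for a later gap $(p',q')$, then $B$
  and $B'$ have disjoint interiors: a common interior point $z$ would yield a path
  $pBzB'q'$ that avoids~$q$.

  Suppose that for every gap $(p,q)$ there is a $p$--$q$ arc in~$Y$, and choose one
  for each gap. These arcs form a null family by Lemma~\ref{lem:regular}(iii), and
  so do the arcs $pRq$. Substituting the former for the latter in $R$ thus gives a
  continuous path from $x$ to $y$ in $Y$, a contradiction. So we may fix a gap
  $(p,q)$ such that $p$ and $q$ lie in different path-components of~$Y$.

  We next find a circle in $Z$ through $p$ and $q$. (For more general Menger
  theorems in such spaces, see Thomassen and Vella~\cite{ThoVel}.) Consider a
  component $C$ of $Z\sm R$ whose closure meets $R$ in more than one point, and let
  $u_C$ and $v_C$ be the first and the last such point. Since $Z$ is locally
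  connected, $C$ is open in $Z$ and hence arc-connected. By
  Lemma~\ref{lem:regular}(i), the set $C\cup\{u_C,v_C\}$ contains a $u_C$--$v_C$
  arc~$R_C$. The arcs $R_C$ form a null family, so
  \[
    R^*:=R\cup\bigcup_C R_C
  \]
  is a continuum in $Z$. It is locally connected by Lemma~\ref{lem:regular}(ii).

  A point $z$ separating $p$ from $q$ in $R^*$ would have to lie in the interior of
  $pRq$. Then $z\notin F$, so some $x$--$y$ arc in $Z$ avoids~$z$. This arc has a
  subarc that joins the two components of $R\sm\{z\}$ and whose interior
  avoids~$R$. If $C$ is the component of $Z\sm R$ containing that interior, then
  $R_C$, too, joins the two components of $R\sm\{z\}$. Hence no point separates $p$
  from $q$ in~$R^*$.

  By the cyclic connectedness theorem, $Z$ contains two $p$--$q$ arcs with disjoint
  interiors. Both are mixed, and both meet $R$ only in $pRq$.
  By~\eqref{eq:small}, their interiors contain small mixed arcs $A_1$ and $A_2$,
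  respectively. Let $K$ consist of $xRp$ and short initial segments of the two
  $p$--$q$ arcs, and let $K'$ consist of $qRy$ and short final segments. These
  continua show that $A_1$ and $A_2$ lie in parallel.
\end{proof}

Let $\cA$ be a non-empty set of arcs in $|G|$ whose endpoints are vertices. Call
$\cA$ \emph{rich} if for every $x$--$y$ arc $A\in\cA$ and every open set $U\supset A$
there are two arcs from $\cA$ that lie in series between $x$ and $y$ in $U$, and
also two that lie in parallel between $x$ and $y$ in~$U$.

\begin{lemma}
  \label{lem:rich}
  If there is a rich set of arcs in $|G|$, then some faithful subgraph of $G$ is a
  subdivision of~$\Lambda$.
\end{lemma}
\begin{proof}
  Let $\cA$ be rich. By a \emph{pair} $(A,U)$ we mean an $x$--$y$ arc $A\in\cA$
  together with an open set $U\supset A$. We \emph{split} a pair, in series or in
  parallel, as follows. Choose $A_1,A_2\in\cA$ as in the definition of a rich set.
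  The sets $N\sm(A_1\cup A_2)$, where $N$ runs through the connectors, have disjoint
  connected open neighbourhoods in $U\sm(A_1\cup A_2)$. Apply Lemma~\ref{lem:tree}
  to each of these, with $F:=N\cap\{x,y,x_1,y_1,x_2,y_2\}$, and take the trees
  minimal.

  In the series case this gives disjoint paths from $x$ to $x_1$, from $y_1$ to
  $x_2$, and from $y_2$ to~$y$. In the parallel case it gives two disjoint trees.
  One consists of an $x_1$--$x_2$ path and a path from $x$ to an inner vertex of
  it, its \emph{centre}; the latter path may be trivial. The other tree has the
  same form, with $y,y_1,y_2$. In either case, choose open sets $U_i$ with
  $A_i\subset U_i\subset U$ and $\cl{U_1}\cap\cl{U_2}=\emptyset$ such that $x_i$ and
  $y_i$ are the only vertices of the trees in~$U_i$. The split results in the pairs
  $(A_1,U_1)$ and $(A_2,U_2)$.

  Starting from any pair $(A_\emptyset,U_\emptyset)$, we now define pairs
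  $(A_s,U_s)$ for all words~$s$. Split $(A_s,U_s)$ in parallel, and name the two
  centres $a_s$ and~$b_s$. For one of the resulting pairs, join the endpoints of its
  arc by a finite path in its open set, using Lemma~\ref{lem:tree}. Split the other
  in parallel again, and name the centres $c_s$ and~$d_s$. Finally, split each of the
  two new pairs in series. One gives the pairs for $s1$ and $s2$, the other those for
  $s3$ and $s4$.

  All the trees and paths chosen for a pair and its descendants lie in its open
  set. They therefore meet the other trees and paths only in the two endpoints of
  its arc. So the union of all trees and paths chosen is a subdivision $H$ of
  $\Lambda$, with branch vertices as named, together with at most two pendant paths.
  Two inequivalent rays of $H$ have tails in sets $U_s$ and $U_t$ for distinct words
  $s,t$ of equal length. Since $\cl{U_s}\cap\cl{U_t}=\emptyset$, they converge to
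  different ends of~$G$. Thus $H$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdivision}]
  The closure of a faithful subdivision of $\Lambda$ is homeomorphic to $|\Lambda|$,
  so the forward implication follows from Lemma~\ref{lem:Lambda}.

  For the converse, let $\cA$ consist of all arcs $A$ between two vertices $x,y$ such
  that every open set $U\supset A$ contains a connected set in which $x$ and $y$ lie
  in different path-components.

  Consider a connected subset $Y$ of an open set $U\subset|G|$. As $Y$ meets every
  edge in at most two intervals, $G\sm Y$ is an $F_\sigma$ set. So $Y$ has a hull
  $Z\subset U$ with $Z\cap G\subset Y$. We claim that
  \begin{txteq}
    \label{eq:vertices}
    every mixed arc $A\subset Z$ has a subarc in $\cA$.
  \end{txteq}
  The set $A\cap G\subset Y$ is dense in $A$, so by Lemma~\ref{lem:regular}(i) it has
  two points in different path-components of~$Y$. Moving them towards each other
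  along their edges, we may take them to be vertices. Let $A'$ be the subarc between
  them. If $U'\supset A'$ is open and $W$ is the component of $Z\cap U'$ containing
  $A'$, then $W\cap Y$ is connected by Lemma~\ref{lem:hull}(i). Hence $A'\in\cA$.

  If some connected subset of $|G|$ is not path-connected, then $\cA\ne\emptyset$ by
  Lemma~\ref{lem:main} and~\eqref{eq:vertices}. The same two statements show that
  $\cA$ is rich, and Lemma~\ref{lem:rich} completes the proof.
\end{proof}

\section{Proof of the structure theorem}
\label{sec:structure}

Lemma~\ref{lem:rich} can also be applied to arcs that are selected by the ends they
contain. The circles and thetas in the definition of a simple set have no
distinguished points $x$ and $y$, so we first show how to attach these.

For distinct vertices $x,y$ and an open set $U\subset|G|$, let $\Omega(U,x,y)$ be the
set of ends that lie on some $x$--$y$ arc in~$U$.

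\begin{lemma}
  \label{lem:root}
  Let $\omega_1,\omega_2,\omega_3\in\Omega(U,x,y)$ be distinct. If they lie on a
  circle in $U$, then there are arcs $A_1,A_2$ in series between $x$ and $y$ in $U$,
  each of which joins two vertices and contains one of the~$\omega_j$. If they lie in
  the interiors of different branches of a theta in $U$, then there are two such arcs
  in parallel.
\end{lemma}
\begin{proof}
  Let $\Theta$ be the circle or theta. We first find two disjoint arcs in $U$,
  possibly trivial, from $x$ and from $y$ to~$\Theta$. For $j=1,2$, let $R_j\subset U$
  be an $x$--$y$ arc through~$\omega_j$. If some $R_j$ meets $\Theta$ in more than one
  point, it contains the two arcs. Otherwise, follow $R_2$ from $\omega_2$ towards $x$
  up to its first point $z$ on~$R_1$. Then $z\ne\omega_1$, and by symmetry we may
  assume that $z\in xR_1\omega_1$. Now $xR_1zR_2\omega_2$ and $yR_1\omega_1$ are as
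  desired.

  Take disjoint connected open neighbourhoods of these arcs in~$U$. Each arc first
  meets $\Theta$ in a vertex or an end, so each neighbourhood contains a vertex
  of~$\Theta$. By Lemma~\ref{lem:tree}, there are disjoint finite paths
  $P_x,P_y\subset U$ that start at $x$ and $y$ and meet $\Theta$ exactly in their last
  vertices $u$ and~$v$.

  If $\Theta$ is a circle, one of its two $u$--$v$ arcs contains two of
  the~$\omega_j$. Together with $P_x$ and $P_y$ it forms an $x$--$y$ arc, and short
  subarcs around those two ends lie in series.

  If $\Theta$ is a theta, choose in the interior of its $j$th branch an arc $B_j$ that
  joins two vertices, contains $\omega_j$, and avoids $u$ and~$v$. Deleting the
  interiors of the $B_j$ from $\Theta$ leaves two triods $T$ and $T'$, with $u\in T$
  say. If $v\in T'$, then the $B_j$ are $K$--$K'$ arcs for $K:=P_x\cup T$ and
  $K':=P_y\cup T'$. If $v\in T$, delete from $T$ the interior of an edge between $u$
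  and~$v$. One of the two remaining continua meets two of the $B_j$, say $B_1$
  and~$B_2$. Add $B_3\cup T'$ to the other, and then add $P_x$ and $P_y$ at $u$
  and~$v$. This gives disjoint continua $K\ni x$ and $K'\ni y$ for which $B_1$ and
  $B_2$ are $K$--$K'$ arcs. In both cases, short subarcs of $B_1$ and $B_2$ around
  $\omega_1$ and $\omega_2$ lie in parallel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
  Call a set of ends \emph{small} if it is a countable union of simple sets. Subsets
  of small sets are small. By Theorem~\ref{thm:subdivision}, we have to show that $G$
  contains a faithful subdivision of $\Lambda$ if and only if $\Omega(G)$ is not small.

  Suppose first that $G$ contains such a subdivision, and identify its closure
  with~$|\Lambda|$. For every word $s$ and letter $i$, the graph $\Lambda_s$ contains
  disjoint paths from $a_s$ to $a_{si}$ and from $b_s$ to $b_{si}$ that meet
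  $\Lambda_{si}$ only in their last vertices. Concatenating such paths, we see that
  every end of $\Lambda_s$ lies on an $a_s$--$b_s$ arc in $\cl{\Lambda_s}$.

  If $\Omega(G)$ is small, then by Baire's theorem there are a simple set $\Psi$ and a
  word $s$ such that $\Psi\cap\Omega(\Lambda_s)$ is dense in $\Omega(\Lambda_s)$. Let
  $U\supset\Psi$ witness that $\Psi$ is simple, and extend $s$ to a word $t$ with
  $\cl{\Lambda_t}\subset U$. Any three ends from $\Lambda_{t1}$, $\Lambda_{t2}$ and
  $\Lambda_{t3}$, one from each, lie on a circle in~$\cl{\Lambda_t}$. Likewise, ends
  from $\Lambda_{t1}$, $\Lambda_{t31}$ and $\Lambda_{t33}$ lie on different branches of
  a theta in $\cl{\Lambda_t}$ whose branches join $c_{t3}$ to~$d_{t3}$. All these ends
  can be chosen from $\Psi$, a contradiction.

  Now suppose that $\Omega(G)$ is not small. Let $\cU$ be a countable basis of $|G|$
  that is closed under finite unions. Delete from $\Omega(G)$ all the small sets of the
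  form $\Omega(U,x,y)$ with $U\in\cU$. Delete also the ends that lie on no arc between
  two vertices; these lie on no circle, and so form a simple set. Let $\Psi$ be the set
  of remaining ends. As $\Omega(G)\sm\Psi$ is small, $\Psi$ is not empty. Hence neither
  is the set $\cA$ of all arcs that join two vertices and meet~$\Psi$.

  We show that $\cA$ is rich. Let $A\in\cA$ be an $x$--$y$ arc and $U\supset A$ open.
  Since $A$ is compact, we may assume that $U\in\cU$. The set $\Omega(U,x,y)$ meets
  $\Psi$, so it is not small. Then $\Psi\cap\Omega(U,x,y)$ is not small either. In
  particular, $U$ does not witness that this set is simple. Both parts of
  Lemma~\ref{lem:root} can therefore be applied to ends from $\Psi$, and they give the
  required arcs from~$\cA$. Lemma~\ref{lem:rich} now yields a faithful subdivision
  of~$\Lambda$.
\end{proof}

Single ends form simple sets, so Theorem~\ref{thm:structure} includes
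Georgakopoulos's result on graphs with countably many ends. It also decides the
question for many graphs with uncountably many ends. When $|G|$ is embedded in the
sphere, we call the components of its complement its \emph{faces}.

\begin{corollary}
  If $|G|$ embeds in the sphere so that all but countably many ends lie on boundaries
  of faces, then every connected subset of $|G|$ is path-connected.
\end{corollary}
\begin{proof}
  Let $\Theta\subset|G|$ be a theta. Every face of $|G|$ lies in a component of the
  complement of $\Theta$, and the boundary of such a component consists of just two
  branches. So the ends on the boundary of any one face form a simple set, with
  $U=|G|$. There are only countably many faces.
\end{proof}

The \emph{cube} $G^3$ arises from $G$ by joining any two vertices of distance at
most~$3$. It is locally finite and has the same end space as~$G$.

\begin{corollary}
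  Every connected subset of $|G^3|$ is path-connected if and only if $G$ has only
  countably many ends.
\end{corollary}
\begin{proof}
  It suffices to show that no uncountable set $\Psi$ of ends of $G^3$ is simple. Let
  $U\supset\Psi$ be open in~$|G^3|$. Some end in $\Psi$ is not isolated in $\Psi$. So
  there is a component $C$ of $G-S$, for some finite set $S$ of vertices, that contains
  rays from three ends $\omega_1,\omega_2,\omega_3\in\Psi$ and satisfies
  $\cl{G^3[C]}\subset U$. In $C$, choose rays $vu^j_1u^j_2\ldots\in\omega_j$ that share
  only their first vertex~$v$.

  In $|G^3|$, the rays $u^j_1u^j_3\ldots$ and $u^j_2u^j_4\ldots$ combine with
  $\omega_j$ to an arc. Adding to these three arcs the edges $u^1_2u^2_1$,
  $u^2_2u^3_1$ and $u^3_2u^1_1$ gives a circle in~$U$. Adding instead the three edges
  $vu^j_2$ and the edges $u^1_1u^2_1$ and $u^1_1u^3_1$ gives a theta in $U$ with the
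  $\omega_j$ on different branches.
\end{proof}

A finitely generated group with infinitely many ends has uncountably many, and the
cube of a Cayley graph is a Cayley graph of the same group. Every such group
therefore has a locally finite Cayley graph for which the answer to Diestel's
question is negative.

\section{Arbitrary continua}
\label{sec:continua}

Lemma~\ref{lem:main} holds in every regular continuum. We cannot expect a copy of
$|\Lambda|$ there, but we shall find a subcontinuum that can be contracted to a
quotient of its subspace~$L$.

Let $\Lambda^-$, $L$ and $X$ be as in the proof of Lemma~\ref{lem:Lambda}. Since $X$
is dense in $L$, the space $L$ is a continuum. Call the closures of the components of
$\Lambda^-$ its \emph{junctions}. Each junction contains exactly one of the following:
the vertex $a_\emptyset$, the vertex $b_\emptyset$, or one of the edges $b_{s1}a_{s2}$
and $b_{s3}a_{s4}$ for some word~$s$. In the last case it lies in~$\cl{\Lambda_s}$. An
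end lies in a junction $J$ if and only if $a_t\in J$ for all its sufficiently long
prefixes $t$, or $b_t\in J$ for all of them. Almost all its letters are odd in the
first case and even in the second. So the junctions form a null family of disjoint
continua, and contracting each to a point yields a continuum $D$, the \emph{diamond
curve}. (It is a limit of the familiar diamond graphs, which arise from an edge by
repeatedly replacing every edge with two parallel paths of length~$2$.) Let
$\pi\colon L\to D$ be the quotient map.

A continuous surjection is \emph{monotone} if its fibres are connected. Under a
monotone map between compact metric spaces, such as $\pi$, the preimage of every
connected set is connected.

\begin{theorem}
  \label{thm:continua}
  Every connected subset of a continuum $M$ is path-connected if and only if $M$ is
  regular and no subcontinuum of $M$ has a monotone map onto~$D$.
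\end{theorem}
\begin{proof}
  Suppose that all connected subsets of $M$ are path-connected. Then $M$ is regular,
  by Tymchatyn's theorem~\cite{Tym75}. The set $\pi(X)$ is connected. It contains no
  arc from $\pi(a_\emptyset)$ to $\pi(b_\emptyset)$: by~\eqref{eq:height}, the preimage
  of any such arc in $D$ contains an end that lies neither in $X$ nor in a junction.
  If $f$ were a monotone map from a subcontinuum of $M$ onto $D$, then
  $f^{-1}(\pi(X))$ would thus be connected but not path-connected.

  Conversely, let $M$ be regular and have a connected subset that is not
  path-connected. A \emph{cell} consists of a connected set $Y\subset M$, two
  \emph{terminals} $x,y$ in different path-components of $Y$, a hull $Z$ of $Y$, and an
  open set $U\supset Z$. Starting from any cell, we split cells much as we split pairs
  in Lemma~\ref{lem:rich}. We maintain that
  \begin{txteq}
    \label{eq:cell}
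    the hull of a cell meets the connectors of its ancestors only in its two
    terminals.
  \end{txteq}

  To split a cell in series or in parallel, take $A_1,A_2$ from Lemma~\ref{lem:main}.
  The corresponding connectors are the \emph{connectors of the cell}. The $A_i$ lie in
  $Z\sm\{x,y\}$. By~\eqref{eq:cell}, they have open neighbourhoods $U_i\subset U$ whose
  closures are disjoint and avoid the connectors of all ancestors of the given cell.
  Delete the new connectors from $Z\cap U_i$, and let $W_i$ be the component of the rest
  that contains the interior of~$A_i$. By Lemma~\ref{lem:hull}, the set
  \[
    Y_i:=(W_i\cap Y)\cup\{x_i,y_i\}\subset Y
  \]
  is connected and has a hull $Z_i\subset W_i\cup\{x_i,y_i\}$. Then
  $Y_i,x_i,y_i,Z_i,U_i$ form a cell that satisfies~\eqref{eq:cell}. The diameter of
  $U_i$ can be made as small as we wish.

  Index the first cell by~$\emptyset$. Split cell $s$ in parallel, and split the two
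  resulting cells in series, one into the cells $s1,s2$ and the other into the cells
  $s3,s4$. Make the open set $U_t$ of every cell $t\ne\emptyset$ have diameter less than
  $1/|t|$. For an end $\omega$ of $\Lambda$, let $z_\omega$ be the unique point that lies
  in $\cl{U_t}$ for all prefixes $t$ of~$\omega$. By the choice of the open sets, the
  points $z_\omega$ are distinct and lie in no connector.

  Label the two connectors of cell $s$ with the junctions containing $a_s$ and~$b_s$.
  Label the three connectors in the split that produces the cells $si$ and $s(i+1)$, in
  order, with the junctions containing $a_s$, $b_{si}$ and~$b_s$. By~\eqref{eq:cell}, two
  connectors meet only if they belong to a cell and its parent and share a terminal of
  that cell. They then have the same label. Every connector meets an earlier one, except
  for the first two and the middle connectors of series splits, and these exceptions have
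  distinct labels. Hence the connectors with any given label have a connected union.

  Let $K_s$ consist of the connectors of cell $s$ and of its descendants, together with
  the points $z_\omega$ for the ends $\omega$ of~$\Lambda_s$. Every sequence in $K_s$ has a
  subsequence that lies in one connector or converges to one of these points, so $K_s$ is
  compact. Define $f\colon K_\emptyset\to D$ by mapping the connectors with label $J$ to
  the point $\pi(J)$, and $z_\omega$ to $\pi(\omega)$. This map is onto.

  For every $n$, the set $K_\emptyset$ is the union of finitely many connectors and the
  compact sets $K_s$ with $|s|=n$. The map $f$ is constant on each connector, and it maps
  $K_s$ into $\pi(L\cap\cl{\Lambda_s})$, whose diameter tends to zero uniformly as $n$
  grows. So $f$ is continuous. The fibre of $\pi(J)$ consists of the connectors with label
  $J$ and the points $z_\omega$ with $\omega\in J$. Each of these points is a limit of
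  terminals lying in those connectors, so this fibre is connected. All other fibres are
  single points. Thus $f$ is monotone, and $K_\emptyset=f^{-1}(D)$ is a subcontinuum
  of~$M$.
\end{proof}

Our proofs rely on neighbourhoods with finite boundary, which are not available at
vertices of infinite degree.

\begin{problem}
  Which further obstructions are needed to extend Theorem~\ref{thm:subdivision} to graphs
  that are not locally finite?
\end{problem}

\begin{thebibliography}{99}
\small

\bibitem{DieCycle} R.~Diestel, The cycle space of an infinite graph,
\emph{Combin. Probab. Comput.} \textbf{14} (2005), 59--79.

\bibitem{DieSurvey} R.~Diestel, Locally finite graphs with ends: a topological
approach, arXiv:0912.4213.

\bibitem{DieGT} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{DieKue} R.~Diestel and D.~K\"uhn, Topological paths, cycles and spanning
trees in infinite graphs, \emph{European J. Combin.} \textbf{25} (2004), 835--862.

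\bibitem{EGP} B.~Espinoza, P.~Gartside and M.~Pitz, Graph-like compacta:
characterizations and Eulerian loops, arXiv:1609.00933.

\bibitem{Geo} A.~Georgakopoulos, Connected but not path-connected subspaces of
infinite graphs, \emph{Combinatorica} \textbf{27} (2007), 683--698.

\bibitem{KnaKur} B.~Knaster and C.~Kuratowski, A connected and connected im kleinen
point set which contains no perfect subset, \emph{Bull. Amer. Math. Soc.}
\textbf{33} (1927), 106--109.

\bibitem{Kur} K.~Kuratowski, \emph{Topology}, Vol.~II, Academic Press, 1968.

\bibitem{ThoVel} C.~Thomassen and A.~Vella, Graph-like continua, augmenting arcs, and
Menger's theorem, \emph{Combinatorica} \textbf{28} (2008), 595--623.

\bibitem{Tym75} E.\,D.~Tymchatyn, Continua in which all connected subsets are arcwise
connected, \emph{Trans. Amer. Math. Soc.} \textbf{205} (1975), 317--331.

\bibitem{Tym76} E.\,D.~Tymchatyn, Characterizations of continua in which connected
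subsets are arcwise connected, \emph{Trans. Amer. Math. Soc.} \textbf{222} (1976),
377--388.

\bibitem{Why33} G.\,T.~Whyburn, On the existence of totally imperfect and punctiform
connected subsets in a given continuum, \emph{Amer. J. Math.} \textbf{55} (1933),
146--152.

\bibitem{Why42} G.\,T.~Whyburn, \emph{Analytic Topology}, Amer. Math. Soc. Colloq.
Publ.~28, 1942.

\end{thebibliography}

\end{document}
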